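\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Theor}{Theorem}[subsection]
\newtheorem{Lemma}[Theor]{Lemma}
\newtheorem{Prop}[Theor]{Proposition}
\newtheorem{Cor}[Theor]{Corollary}
\newtheorem{Rem}[Theor]{Remark}
\newtheorem{Not}[Theor]{Notation}
\newtheorem{construction}[Theor]{Construction}
\newtheorem{AppLemma}{Lemma}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{rem*}{Remark}
\newtheorem*{notations}{Notations}
\newtheorem*{Conven}{Convention}
\newtheorem*{Conv}{Conventions}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
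\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\Hdg}{\mathsf H}

\begin{document}
\title{\textbf{Equivariant Grothendieck-Riemann-Roch theorem\\
via the Chern character of the diagonal}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the equivariant Grothendieck-Riemann-Roch theorem of
Kondyrev and Prikhodko, for arbitrary endomorphisms of smooth proper schemes with
non-degenerate fixed loci. The proof takes place in ordinary derived categories.
It rests on Serre duality, the Atiyah class and the Koszul resolution of the
diagonal, and assumes no Riemann-Roch theorem. The Euler class arises when the
diagonal is restricted to the square of the fixed locus. The Todd class arises
from the same computation, applied to the transposition of $X\times X$.
\end{abstract}

\tableofcontents

\section{Introduction}

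\begin{Conven}
The ground field $k$ has characteristic zero throughout.
\end{Conven}

Two classical results compute traces on the cohomology of a perfect complex $E$
on a smooth proper scheme $X$.

\begin{thm*}[Holomorphic Atiyah-Bott fixed point formula]
Suppose that $k=\bar k$ and that $g\colon X\to X$ has graph transversal to the
diagonal. Then every $t\colon g^*E\to E$ satisfies
$$\Tr\big(t\mid H^*(X,E)\big)=\sum_{g(x)=x}\frac{\Tr(t_x)}{\det(1-d_xg)}.$$
\end{thm*}

\begin{thm*}[Hirzebruch-Riemann-Roch]
One has $\chi(X,E)=\int_X\ch(E)\td_X$.
\end{thm*}

Kondyrev and Prikhodko \cite{KP} established a relative statement containing
both. Our aim is to prove it by elementary means. We first fix the terms in which
it is stated.

\begin{notations}
For a smooth scheme $Z$ put $\Hdg(Z):=\bigoplus_pH^p(Z,\Omega^p_Z)$. Let $g$ be
an endomorphism of a smooth proper scheme $X$, and let $j\colon F\to X$ be its
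reduced fixed locus. We call $(X,g)$ \textbf{non-degenerate} if $F$ is smooth and
$1-g^*$ is invertible on its conormal bundle $\cN^\vee$. The locus $F$ may be
disconnected or empty.

A \textbf{lax equivariant structure} on a perfect complex $E$ is a morphism
$t\colon g^*E\to E$, or equivalently $E\to g_*E$. Such structures can be tensored,
and they can be pulled back and pushed forward along equivariant morphisms. Since
$gj=j$, the morphism $j^*t$ is an endomorphism of $j^*E$. The equivariant
\textbf{Chern character} and \textbf{Euler class} are the elements
\begin{equation}\label{eq:def}
\ch(E,t):=\Tr\big(\exp\At(j^*E)\circ j^*t\big),\qquad
e_g:=\sum_i(-1)^i\ch\big(\Lambda^i\cN^\vee,\Lambda^ig^*\big)
\end{equation}
of $\Hdg(F)$. Here $\At$ is the Atiyah class, and the characters in the second
formula are taken on $(F,\Id_F)$. The constant term of $e_g$ is
$\det(1-g^*|\cN^\vee)$, so $e_g$ is invertible.
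\end{notations}

\begin{thm*}[Equivariant Grothendieck-Riemann-Roch, Theorem \ref{thm:main}]
Let $f\colon(X,g_X)\to(Y,g_Y)$ be an equivariant morphism of non-degenerate
pairs, and let $\bar f\colon F\to G$ be its restriction to the reduced fixed
loci. Every lax equivariant perfect complex $(E,t)$ on $X$ satisfies
$$\bar f_*\left(\ch(E,t)\frac{\td_F}{e_{g_X}}\right)
=\ch\big(f_*(E,t)\big)\frac{\td_G}{e_{g_Y}}\quad\in\quad\Hdg(G).$$
\end{thm*}

\begin{rem*}
This is the main theorem of \cite{KP} with its original hypotheses (see also
Remark \ref{rem:compare}). The schemes need not be projective, and $g_X$, $g_Y$,
$t$ need not be invertible. The proof in \cite{KP} uses traces in
$(\infty,2)$-categories, ind-coherent sheaves on derived schemes and formal
deformation theory. Ours uses the formal properties of derived functors, of the
Atiyah class and of Serre duality, together with local computations on one Koszul
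complex.
\end{rem*}

The proof has two independent parts.

\paragraph{Pushforward part.}
In Section \ref{sect:push} we show that there is \emph{some} linear form
$\lambda_X$ on $\Hdg(F)$ such that
$$\ch\big(q_*(K,t)\big)=(\lambda_X\otimes1)\ch(K,t)$$
for every projection $q\colon X\times S\to S$ and every lax
$(g\times\Id_S)$-equivariant $(K,t)$. We make no attempt to compute $\lambda_X$
from its construction.

\paragraph{Diagonal part.}
Let $\delta_X\in\Hdg(F\times F)$ be the equivariant Chern character of
$\OO_\Delta$, and let $\mu_X(b):=\int_Fb\cdot\td_F/e_g$. In Section
\ref{sect:todd} we show that $\delta_X$ is a reproducing kernel for $\mu_X$:
$$(1\otimes\mu_X)\big(\delta_X\cdot(1\boxtimes b)\big)=b .$$
To do so we factor $\delta_X$ as the product of $e_g$ and the ordinary Chern
character of the diagonal of $F$. Applied to the transposition of $F\times F$,
the same factorization shows that this ordinary character becomes homogeneous
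after multiplication by $\td_F$.

\medskip
In Section \ref{sect:GRR} we place $E$ on the graph of $f$ and apply $\lambda_X$
and $\mu_Y$ to its Chern character in the two possible orders. For $f=\Id_X$ the
resulting identity says that $\lambda_X=\mu_X$. For general $f$ it is then the
theorem.

\subsection*{Relation to previous work}

The only earlier proof known to us in this generality is that of \cite{KP}.
Donovan \cite{Don} treated automorphisms of finite order of projective varieties.
Toledo and Tong \cite{TT} proved the Lefschetz formula (the case where $Y$ is a
point) for arbitrary non-degenerate endomorphisms.

For $g_X=\Id$ and $g_Y=\Id$ there are several proofs without projectivity,
beginning with \cite{OTT}. Markarian \cite{Mar} and Ramadoss \cite{Ram} obtain the
Todd class from the differential of the exponential map of the Lie algebra
$T_X[-1]$, as does \cite{KP}. The closest in spirit to ours is the short proof of
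Grivaux \cite{Gri}, from which we take the idea of identifying an abstractly
defined class by testing it on the diagonal. That proof uses Kashiwara's
pushforward formalism for Hochschild classes \cite[Chapter 5]{KS} and the
Riemann-Roch theorem for closed embeddings, obtained by deformation to the normal
cone. We need neither of these, and no Lie theory. Another approach through
Hochschild homology appears in \cite{CS}.

Lemma \ref{lem:lefschetz} is the classical kernel argument for Lefschetz formulas
\cite{AB,TT}, carried out with parameters; we follow its derived form in
\cite[Section 2.1]{Mar}. Proposition \ref{prop:loc} merges the localization
theorem of \cite{KP} with the description of the Hochschild-Kostant-Rosenberg
isomorphism by Atiyah classes \cite{Mar,Cal}. We prove it directly and use neither
result.

The use of the transposition is due to Nori \cite{Nori}, who derived
Adams-Riemann-Roch, and from it Hirzebruch-Riemann-Roch, from a fixed point
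formula on powers of $X$; see also \cite{Koeck,Ros}. It rests on Atiyah's
description of Adams operations \cite{At}. Our formula \eqref{eq:double} is the
image in cohomology of the Adams-Riemann-Roch formula for the diagonal. The
contribution of this note is the way these ideas are combined, which treats the
relative and the equivariant statements at once.

\begin{Conv}\

1) Schemes are separated and of finite type over $k$. Both sides of the theorem
commute with extension of scalars, so from now on $k=\bar k$. Functors are derived
unless stated otherwise, and morphisms of complexes are taken in the derived
category. Base change and the projection and K\"unneth formulas are used freely.
We write $\Delta$ for a diagonal embedding, $\OO_\Delta:=\Delta_*\OO$, and
$p_1,p_2$ for the projections of a square.

2) For smooth $Z$ let $\cA_Z:=\bigoplus_p\Omega_Z^p[p]$. This is a commutative
algebra with $H^0(Z,\cA_Z)=\Hdg(Z)$ and $\cA_{Z\times S}=\cA_Z\boxtimes\cA_S$.
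Classes in $H^p(Z,\Omega^p_Z)$ are said to have degree $p$, and $\psi$ is the ring
endomorphism of $\Hdg(Z)$ which multiplies them by $2^p$.

3) A linear form $\lambda$ on $H^0(Z,P)$ gives a map
$\lambda\otimes1\colon H^0(Z\times S,P\boxtimes Q)\to H^0(S,Q)$: project to the
K\"unneth summand $H^0\otimes H^0$ and apply $\lambda$. For $Q=\cA_S$ this map is
$\Hdg(S)$-linear and commutes with pullbacks in $S$. The map $1\otimes\lambda$ is
defined likewise.

4) For smooth proper $Z$ let $\omega_Z$ be $\Omega^m_Z[m]$ on each component of
dimension $m$, and let $\int_Z\colon H^0(Z,\omega_Z)\to k$ be the trace map. Serre
duality states that it gives a perfect pairing between $H^*(Z,E^\vee\otimes\omega_Z)$
and $H^*(Z,E)$ for perfect $E$ \cite{Har}. It is normalized as usual: the class of
a point has integral $1$. In local parameters at the point, this class is the
product $[dx_1/x_1]\cdots[dx_m/x_m]$ of the first Chern classes with support of the
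divisors $x_i=0$. We extend $\int_Z$ to $\Hdg(Z)$ by zero in lower degrees. The
pairing $\int_Zab$ on $\Hdg(Z)$ is perfect, and pushforward is by definition the
adjoint of pullback.
\end{Conv}

\section{Equivariant Chern character}\label{sect:chern}

This section collects the formal properties of $\ch(E,t)$ and sets up the
coordinates used in all local computations.

\subsection{Reminder on Atiyah classes}

Let $E$ be a perfect complex on a smooth scheme $Z$. The Atiyah class
$\At(E)\colon E\to E\otimes\Omega^1_Z[1]$ is obtained by tensoring $E$ with the
sequence of $\OO_Z$-bimodules
\begin{equation}\label{eq:jets}
0\to\Omega^1_Z\to\OO_{Z\times Z}/\mathcal I^2\to\OO_Z\to0,
\end{equation}
where $\mathcal I$ is the ideal of the diagonal. Its exponential is taken in the
algebra $\Hom(E,E\otimes\cA_Z)$. We use the following standard facts
(\cite{Ill}; see also \cite[Section 1.1]{Mar}).
\begin{itemize}
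\item[(A1)] $\At(E)$ is natural in $E$, is compatible with pullbacks, and satisfies
$\At(E\otimes E')=\At(E)\otimes1+1\otimes\At(E')$.
\item[(A2)] If $E$ is a bounded complex of free modules whose differential has
matrix $D$, then $\At(E)$ is represented, up to sign, by the matrix of $1$-forms
$dD$.
\item[(A3)] With the sign chosen so that $\At=c_1$ on line bundles,
$\Tr\exp\At(E)$ is the usual Chern character.
\end{itemize}
Here the trace of $u\colon E\to E\otimes W$ is the class $\Tr(u)\in H^0(Z,W)$
obtained by contracting $E^\vee$ with $E$. It is natural in $W$ and commutes with
pullbacks. As in any symmetric monoidal category,
\begin{equation}\label{eq:traces}
\Tr(u\otimes v)=\Tr(u)\Tr(v),\qquad
\Tr\big((u\otimes v)\circ\sigma\big)=\Tr(u\circ v),
\end{equation}
where in the second formula $u,v\in\Hom(E,E\otimes\cA_Z)$ and $\sigma$ is the
symmetry of $E\otimes E$.

On a product $Z\times S$ the Atiyah class is a sum $\At_Z+\At_S$ of components
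along the two factors. Let $q\colon Z\times S\to S$ be the projection. By (A1),
$\At_Z$ vanishes on pullbacks from $S$, so it commutes with every morphism
$K\to K\otimes q^*W$. In particular it commutes with $\At_S$, and
\begin{equation}\label{eq:split}
\exp\At(K)=\exp\At_S(K)\circ\exp\At_Z(K).
\end{equation}
For proper $Z$ we also have
\begin{equation}\label{eq:pushAt}
q_*\At_S(K)=\At(q_*K).
\end{equation}
Indeed, $\At_S(K)$ is obtained by tensoring $K$ over $\OO_S$ with the sequence
\eqref{eq:jets} for $S$. This operation commutes with forming the \v Cech complex
of an affine cover of $Z$, which computes $q_*$.

\subsection{Properties of the Chern character}

\begin{Lemma}\label{lem:ch}
For perfect complexes with an endomorphism on a smooth scheme $Z$, the class
$\ch(E,t)=\Tr(\exp\At(E)\circ t)$ has the following properties.
\begin{enumerate}
\item It commutes with pullbacks, direct sums and tensor products.
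\item $\ch(E\otimes E,\sigma)=\psi\ch(E)$.
\item $\ch(E,t)=\sum_i(-1)^i\ch\big(\cH^i(E),\cH^i(t)\big)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part 1 follows from (A1) and \eqref{eq:traces}. For the same reason the left side
of part 2 is $\Tr\big((\exp\At(E))^2\big)=\Tr\exp(2\At(E))$, which is $\psi\ch(E)$.

For part 3, represent $t$ by an endomorphism of a resolution $C$ of $E$ by
injective quasi-coherent sheaves. It preserves the canonical truncations, and a
shift changes the sign of $\ch$. So it suffices to show that $C$ and
$C'\oplus C/C'$ have the same character when $C'\subset C$ is such a truncation.
The complex $C'\oplus sC\oplus s^2C\oplus\cdots\subset C\otimes_kk[s]$ on
$Z\times\mathbb A^1$ is perfect, has terms flat over $\mathbb A^1$, and is
preserved by $t$. Its fibre is $C$ at $s\neq0$ and $C'\oplus C/C'$ at $s=0$. By
part 1 the characters of the fibres are the values of one polynomial in $s$ with
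coefficients in $\Hdg(Z)$. This polynomial is constant away from $0$, hence
constant.
\end{proof}

\begin{Not}\label{not:koszul}
Let $(X,g)$ be non-degenerate, and put $L:=(j\times j)^*\OO_\Delta$. This complex
on $F\times F$ is acyclic off the diagonal. At a closed point $x\in F$ choose local
parameters $x_1,\dots,x_n$ on $X$ such that $x_{m+1},\dots,x_n$ generate the ideal
of $F$, and set $z_i:=p_1^*x_i-p_2^*x_i$. Near $(x,x)$ we have
$$\OO_\Delta\simeq\Kos(z_1,\dots,z_n),\qquad
L\simeq\Kos(z_1,\dots,z_m,0,\dots,0).$$
Here $\Kos(z_1,\dots,z_n)$ is the exterior algebra on generators $\xi_i$ of degree
$-1$ with differential $\sum z_i\,\partial/\partial\xi_i$.
\end{Not}

\section{Trace of pushforward via Serre duality}\label{sect:push}

Fix a non-degenerate pair $(X,g)$. Let $\Gamma=(\Id,g)\colon X\to X\times X$ be the
graph of $g$, and put $\cB:=\Gamma^*\OO_\Delta$. We construct $\lambda_X$ in two
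steps:
\begin{itemize}
\item Serre duality expresses traces on pushforwards through a linear form on
$H^0(X,\cB)$.
\item The Atiyah class identifies $H^0(X,\cB)$ with $\Hdg(F)$.
\end{itemize}
In this section $S$ is a smooth scheme, $q\colon X\times S\to S$ is the projection
and $K$ is a perfect complex on $X\times S$. The products of
$g,j,\Delta,\Gamma,p_1,p_2$ with $\Id_S$ are denoted by the same letters. We omit
the evident pullbacks of $\omega_X$, $\OO_\Delta$, $\cB$, $L$ and of complexes on
$S$.

\subsection{Lefschetz formula with parameters}

\begin{construction}
The unit of the adjunction $\Delta^*\dashv\Delta_*$ and the projection formula give
a morphism
$$r\colon p_1^*K\longrightarrow\Delta_*K\simeq p_2^*K\otimes\OO_\Delta$$
on $X\times X\times S$. Its pullback to the graph is a morphism
$\Gamma^*r\colon K\to g^*K\otimes\cB$.
\end{construction}

\begin{Lemma}\label{lem:lefschetz}
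There is a linear form $\ell$ on $H^0(X,\cB)$, depending only on $(X,g)$, with the
following property. Let $W$ be a perfect complex on $S$, let
$u\colon g^*K\to K\otimes W$ be a morphism, and let
$\bar u\colon q_*K\to q_*g^*K\to q_*K\otimes W$ be the induced morphism. Then
$$\Tr(\bar u)=(\ell\otimes1)\Tr(u\circ\Gamma^*r)\quad\in\quad H^0(S,W).$$
\end{Lemma}

\begin{proof}
Put $V:=q_*K$. The pairing
$q_*(K^\vee\otimes\omega_X)\otimes V\to q_*\omega_X\to\OO_S$ defined by $\int_X$ is
perfect, by base change and Serre duality on the fibres of $q$. By the K\"unneth
formula,
$$\Hom(V,V)=H^0\big(S,q_*(K^\vee\otimes\omega_X)\otimes q_*K\big)
=\Hom\big(p_1^*K,\,p_2^*K\otimes p_1^*\omega_X\big).$$
If $a\colon V\to V$ corresponds to $s$ on the right, we call $s$ the kernel of $a$.
Explicitly, $a$ is adjoint to
\begin{equation}\label{eq:kernel}
q^*V=p_{2*}p_1^*K\xrightarrow{\ p_{2*}s\ }K\otimes p_{2*}p_1^*\omega_X
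\xrightarrow{\ \int_X\ }K .
\end{equation}
Applying $\bar u$ to the second factor of $V^\vee\otimes V$ replaces $s$ by
$p_2^*u\circ(\Id\times g)^*s$. The evaluation $V^\vee\otimes V\to\OO_S$ restricts a
kernel to the diagonal, contracts it and applies $\int_X$. Therefore
\begin{equation}\label{eq:kerneltrace}
\Tr(\bar u\circ a)=\big(\textstyle\int_X\otimes1\big)\Tr(u\circ\Gamma^*s).
\end{equation}

It remains to find the kernel of $\Id_V$. For $S=X$ and $K=\OO_\Delta$, the perfect
pairing above gives $\Hom(\OO_\Delta,p_1^*\omega_X)=\Hom(\OO_X,\OO_X)$. Hence there
is $\kappa\colon\OO_\Delta\to p_1^*\omega_X$ such that
$$\OO_X=p_{2*}\OO_\Delta\xrightarrow{\ p_{2*}\kappa\ }p_{2*}p_1^*\omega_X
\xrightarrow{\ \int_X\ }\OO_X$$
is the identity. Return to arbitrary $S$ and $K$, and take
$s=(1\otimes\kappa)\circ r$. Then \eqref{eq:kernel} reduces to
$p_{2*}r\colon p_{2*}p_1^*K\to K$, which is the counit $q^*q_*K\to K$. So $s$ is the
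kernel of $\Id_V$, and \eqref{eq:kerneltrace} proves the lemma with
$\ell:=\int_X\circ\,\Gamma^*\kappa$.
\end{proof}

\subsection{Localization to the fixed locus}

\begin{Prop}\label{prop:loc}
There is a morphism $\rho\colon j^*\cB\to\cA_F$ such that
\begin{enumerate}
\item $(1\otimes\rho)\circ j^*\Gamma^*r=\exp\At_F(j^*K)$ for all $S$ and $K$;
\item the adjoint morphism $\tilde\rho\colon\cB\to j_*\cA_F$ is an isomorphism.
\end{enumerate}
\end{Prop}

\begin{proof}
Since $\Gamma j=\Delta j=(j\times j)\Delta_F$, we have $j^*\cB=\Delta_F^*L$. Let
$\varepsilon\colon\Delta_F^*L\to\OO_F$ be the projection to $\cH^0$, and let $\At_1$
be the component of the Atiyah class along the first factor $F$. Define
$$\rho\colon\Delta_F^*L\xrightarrow{\ \Delta_F^*\exp\At_1(L)\ }
\Delta_F^*L\otimes\cA_F\xrightarrow{\ \varepsilon\otimes1\ }\cA_F .$$

1. Consider $r':=(j\times j)^*r\colon p_1^*j^*K\to p_2^*j^*K\otimes L$ on
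$F\times F\times S$. As $\At_1$ vanishes on $p_2^*j^*K$, property (A1) gives
$$\big(1\otimes\exp\At_1(L)\big)\circ r'=(r'\otimes1)\circ p_1^*\exp\At_F(j^*K).$$
Apply $\Delta_F^*$ and compose with $\varepsilon$. The left side becomes
$(1\otimes\rho)\circ j^*\Gamma^*r$. The right side becomes $\exp\At_F(j^*K)$,
because $(1\otimes\varepsilon)\circ\Delta_F^*r'=\Id$. This last equality is the
restriction to $F$ of the triangle identity for $\Delta^*\dashv\Delta_*$.

2. Both complexes are acyclic off $F$, so we may work near a point $x\in F$, in the
coordinates of Notation \ref{not:koszul}. There $\cB=\Kos(h_1,\dots,h_n)$ with
$h_i=x_i-g^*x_i$. All the $h_i$ vanish on $F$. Since $1-g^*$ is invertible on
$\cN^\vee$, the classes of $h_{m+1},\dots,h_n$ form a basis of $\cN^\vee$. By
Nakayama's lemma these functions generate the ideal of $F$ near $x$, and they form
a regular sequence. Hence the quotient map
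\begin{equation}\label{eq:quot}
\cB=\Kos(h_1,\dots,h_m)\otimes\Kos(h_{m+1},\dots,h_n)\longrightarrow
\Kos(h_1,\dots,h_m)\otimes\OO_F=\Lambda_{\OO_F}(\xi_1,\dots,\xi_m)
\end{equation}
is a quasi-isomorphism onto a complex with zero differential.

By (A2), $\At_1(L)$ is represented by
$\pm\sum_{i\le m}p_1^*dx_i\cdot\partial/\partial\xi_i$. The summands commute and
have square zero, so the exponential is
$\prod_{i\le m}(1\pm p_1^*dx_i\cdot\partial/\partial\xi_i)$. Thus $\tilde\rho$ sends
$\xi_{i_1}\cdots\xi_{i_p}$ to $\pm(dx_{i_1}\wedge\dots\wedge dx_{i_p})|_F$, which is
zero if some index exceeds $m$. As $dx_1,\dots,dx_m$ is a basis of $\Omega^1_F$, the
map $\tilde\rho$ is \eqref{eq:quot} followed by an isomorphism.
\end{proof}

\begin{Cor}\label{cor:push}
The linear form $\lambda_X:=\ell\circ\tilde\rho^{-1}$ on $\Hdg(F)$ satisfies
$$\ch\big(q_*(K,t)\big)=(\lambda_X\otimes1)\ch(K,t)\quad\in\quad\Hdg(S)$$
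for every smooth $S$ and every lax $(g\times\Id_S)$-equivariant perfect complex
$(K,t)$ on $X\times S$.
\end{Cor}

\begin{proof}
Apply Lemma \ref{lem:lefschetz} to $W=\cA_S$ and $u=\exp\At_S(K)\circ t$. By
\eqref{eq:pushAt} we have $\Tr(\bar u)=\ch(q_*(K,t))$. By Proposition
\ref{prop:loc}, the isomorphism $\tilde\rho\boxtimes1$ takes $\Tr(u\circ\Gamma^*r)$
to
$$\Tr\big(\exp\At_S(j^*K)\circ j^*t\circ\exp\At_F(j^*K)\big)\quad\in\quad
\Hdg(F\times S).$$
Since $j^*t$ commutes with $\At_F$, this class equals $\ch(K,t)$ by
\eqref{eq:split}.
\end{proof}

\section{The Todd class}\label{sect:todd}

Let $(X,g)$ be non-degenerate. The endomorphism $g\times g$ preserves the diagonal,
so pullback of functions defines a lax equivariant structure $t_\Delta$ on
$\OO_\Delta$. In this section we compute
$$\delta_X:=\ch(\OO_\Delta,t_\Delta)\quad\in\quad\Hdg(F\times F).$$
We first split off the Euler class. We then use the resulting formula a second time
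to determine the remaining factor.

\subsection{The diagonal and the Euler class}

\begin{Prop}\label{prop:euler}
One has $\delta_X=\ch(\OO_{\Delta_F})\cdot(1\boxtimes e_g)$.
\end{Prop}

\begin{proof}
The sheaves $\cH^{-i}(L)=\mathcal Tor_i^{X\times X}(\OO_{F\times F},\OO_\Delta)$
form a graded commutative algebra over $\cH^0(L)=\OO_{\Delta_F}$. In Notation
\ref{not:koszul}, the functions $z_1,\dots,z_m$ are a regular sequence cutting out
the diagonal of $F\times F$. So this algebra is the exterior algebra on
$\cH^{-1}(L)$, which has local basis $\xi_{m+1},\dots,\xi_n$.

Let $\mathcal I$ be the ideal of the diagonal of $X$. The natural map (with
underived tensor product)
$$\cH^{-1}(L)=\ker\big(\mathcal I\otimes\OO_{F\times F}\to\OO_{F\times F}\big)
\longrightarrow(\mathcal I/\mathcal I^2)|_F=\Omega^1_X|_F$$
sends $\xi_i$ to the class of $z_i$, that is, to $dx_i$. It therefore identifies
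$\cH^{-1}(L)$ with $\cN^\vee$. This map and the product on $\mathcal Tor$ are
functorial for endomorphisms of $X\times X$ preserving $F\times F$ and the
diagonal, in particular for $g\times g$. Hence
$$\cH^{-i}(L)\simeq\OO_{\Delta_F}\otimes p_2^*\Lambda^i\cN^\vee,$$
with $t_\Delta$ acting by $1\otimes\Lambda^ig^*$. Parts 3 and 1 of Lemma
\ref{lem:ch} now give the formula.
\end{proof}

\subsection{The diagonal and the transposition}

\begin{Prop}\label{prop:todd}
Let $Z$ be smooth, proper and connected of dimension $m$. Then
$$\ch(\OO_{\Delta_Z})\cdot(1\boxtimes\td_Z)=\ch_m(\OO_{\Delta_Z}).$$
\end{Prop}

\begin{proof}
Let $\tau$ be the transposition of $X:=Z\times Z$. Its fixed locus is $Z$, and it
acts by $-1$ on $\cN^\vee=\Omega^1_Z$. So $(X,\tau)$ is non-degenerate, and in terms
of the Chern roots $y_1,\dots,y_m$ of $T_Z$ we have
$$e_\tau=\sum_i\ch(\Omega^i_Z)=\prod_i(1+e^{-y_i}).$$
On $X\times X=Z^4$ we have
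$\OO_{\Delta_X}=p_{13}^*\OO_{\Delta_Z}\otimes p_{24}^*\OO_{\Delta_Z}$. The map
$\tau\times\tau$ exchanges $p_{13}$ with $p_{24}$, and $t_\Delta$ exchanges the two
tensor factors. The restriction of $(\OO_{\Delta_X},t_\Delta)$ to the fixed locus
$Z\times Z$ is therefore $(\OO_{\Delta_Z}\otimes\OO_{\Delta_Z},\sigma)$. By part 2
of Lemma \ref{lem:ch}, Proposition \ref{prop:euler} for $(X,\tau)$ reads
\begin{equation}\label{eq:double}
\psi\ch(\OO_{\Delta_Z})=\ch(\OO_{\Delta_Z})\cdot(1\boxtimes e_\tau).
\end{equation}
On the other hand,
$$e_\tau\cdot\psi(\td_Z)=\prod_i(1+e^{-y_i})\frac{2y_i}{1-e^{-2y_i}}=2^m\td_Z .$$
Thus $\gamma:=\ch(\OO_{\Delta_Z})\cdot(1\boxtimes\td_Z)$ satisfies
$\psi\gamma=2^m\gamma$, so it is homogeneous of degree $m$. Since $\td_Z$ has
constant term $1$, the degree $m$ part of
$\ch(\OO_{\Delta_Z})=\gamma\cdot(1\boxtimes\td_Z^{-1})$ is $\gamma$.
\end{proof}

\begin{Cor}\label{cor:diag}
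Define a linear form on $\Hdg(F)$ by $\mu_X(b):=\int_Fb\cdot\td_F/e_g$. Then
$$(1\otimes\mu_X)\big(\delta_X\cdot(1\boxtimes b)\big)=b
\qquad\text{for all }b\in\Hdg(F).$$
\end{Cor}

\begin{proof}
The class $\delta_X$ vanishes on the product of two different components of $F$, so
we may work on one component $Z$, of dimension $m$. By Propositions
\ref{prop:euler} and \ref{prop:todd} the left side is
$(1\otimes\int_Z)\big(\ch_m(\OO_{\Delta_Z})\cdot(1\boxtimes b)\big)$. This equals
$b$, because $\ch_m(\OO_{\Delta_Z})$ is the class of the diagonal. The local
verification of this standard fact is given in Lemma \ref{lem:class}.
\end{proof}

\section{Equivariant Grothendieck-Riemann-Roch}\label{sect:GRR}

We now combine Corollaries \ref{cor:push} and \ref{cor:diag}. Let
$f\colon(X,g_X)\to(Y,g_Y)$ be an equivariant morphism of non-degenerate pairs,
$\bar f\colon F\to G$ the induced map of reduced fixed loci, and $(E,t)$ a lax
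equivariant perfect complex on $X$.

\subsection{Abstract GRR theorem}

\begin{Prop}\label{prop:abstract}
For every $b\in\Hdg(G)$,
$$\lambda_X\big(\ch(E,t)\cdot\bar f^*b\big)=\mu_Y\big(\ch(f_*(E,t))\cdot b\big).$$
\end{Prop}

\begin{proof}
Let $j_Y\colon G\to Y$ be the embedding, and let $p,q$ be the projections of
$X\times G$ to $X$ and $G$. The structures $t$ and $t_\Delta$ induce a lax
$(g_X\times\Id_G)$-equivariant structure $t_K$ on
$$K:=p^*E\otimes(f\times j_Y)^*\OO_{\Delta_Y}.$$
By part 1 of Lemma \ref{lem:ch},
\begin{equation}\label{eq:chK}
\ch(K,t_K)=\big(\ch(E,t)\boxtimes1\big)\cdot(\bar f\times\Id_G)^*\delta_Y
\quad\in\quad\Hdg(F\times G).
\end{equation}

Let $i\colon X\to X\times Y$ be the graph of $f$. As $f\times\Id_Y$ is transversal
to the diagonal, $(f\times\Id_Y)^*\OO_{\Delta_Y}\simeq i_*\OO_X$. The projection
formula gives $K\simeq(\Id_X\times j_Y)^*i_*E$, and base change for the flat
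projection $X\times Y\to Y$ gives $q_*K\simeq j_Y^*f_*E$. These isomorphisms are
built from the units and counits of adjunction of equivariant morphisms, so they
respect the lax structures. Hence
\begin{equation}\label{eq:pushK}
\ch\big(q_*(K,t_K)\big)=\ch\big(f_*(E,t)\big).
\end{equation}

Now evaluate $\lambda_X\otimes\mu_Y$ on $\ch(K,t_K)\cdot(1\boxtimes b)$. If $\mu_Y$
is applied first, then \eqref{eq:chK} and Corollary \ref{cor:diag} for $Y$ give the
left side of the proposition. If $\lambda_X$ is applied first, then Corollary
\ref{cor:push} and \eqref{eq:pushK} give the right side.
\end{proof}

\subsection{Equivariant GRR theorem}

\begin{Theor}[Equivariant Grothendieck-Riemann-Roch]\label{thm:main}
In $\Hdg(G)$ one has
$$\bar f_*\left(\ch(E,t)\frac{\td_F}{e_{g_X}}\right)
=\ch\big(f_*(E,t)\big)\frac{\td_G}{e_{g_Y}}.$$
\end{Theor}

\begin{proof}
Apply Proposition \ref{prop:abstract} first to $\Id_X$ and to $\OO_X$ with its
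tautological structure, whose Chern character is $1$. This gives
$\lambda_X=\mu_X$. For the given $f$ and $(E,t)$ the proposition then states that
$$\int_F\ch(E,t)\frac{\td_F}{e_{g_X}}\cdot\bar f^*b
=\int_G\ch\big(f_*(E,t)\big)\frac{\td_G}{e_{g_Y}}\cdot b
\qquad\text{for all }b\in\Hdg(G).$$
Since $\bar f_*$ is the adjoint of $\bar f^*$, this is the theorem.
\end{proof}

\begin{Cor}[Equivariant Hirzebruch-Riemann-Roch]
Taking $Y$ to be a point, we get
$$\Tr\big(t\mid H^*(X,E)\big)=\int_F\ch(E,t)\frac{\td_F}{e_g}.$$
If the graph of $g$ is transversal to the diagonal, then $F$ is finite and
$e_g(x)=\det(1-d_xg)$, so this is the Atiyah-Bott formula.
\end{Cor}

\begin{Cor}[Grothendieck-Riemann-Roch]
Taking $g_X$, $g_Y$ and $t$ to be identities, we get
$f_*(\ch(E)\td_X)=\ch(f_*E)\td_Y$ for every morphism $f$ of smooth proper schemes.
\end{Cor}

\begin{Rem}\label{rem:compare}
In \cite{KP} the Chern character is first introduced as a categorical trace, and
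the Euler class as $\ch(j_*(\OO_F,\Id))$. The Hodge classes which they define, and
which enter the statement of the theorem, are those of \eqref{eq:def}; see
\cite[Sections 2.3 and 7.2]{KP}. This dictionary plays no part in the proof above.
For the Euler class it also follows from Theorem \ref{thm:main} applied to
$j\colon(F,\Id_F)\to(X,g)$.
\end{Rem}

\appendix
\section{Appendix: reminder on the class of the diagonal}

For completeness we prove the standard fact used in Corollary \ref{cor:diag}.

\begin{AppLemma}\label{lem:class}
Let $Z$ be smooth, proper and connected of dimension $m$, and let
$\gamma:=\ch_m(\OO_\Delta)\in\Hdg(Z\times Z)$. Then
$(1\otimes\int_Z)\big(\gamma\cdot(1\boxtimes b)\big)=b$ for all $b\in\Hdg(Z)$.
\end{AppLemma}

\begin{proof}
If a perfect complex $E$ is acyclic off a closed subset $T$, then so is
$E^\vee\otimes E$, and the contraction $E^\vee\otimes E\to\OO$ factors uniquely
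through the local cohomology complex of $\OO$ along $T$. This lifts $\ch(E)$ to
cohomology with support in $T$, compatibly with pullbacks and tensor products. For
a smooth divisor $z=0$, the lift of $\ch(\OO/z)$ has no term of degree $0$. By (A2)
and (A3) its term of degree $1$ is $[dz/z]$.

The local cohomology sheaves $\cH^i_\Delta(\Omega^p_{Z\times Z})$ vanish for
$i\ne m$, so the lift of $\gamma$ is a global section of
$\cH^m_\Delta(\Omega^m_{Z\times Z})$. Locally $\OO_\Delta=\bigotimes_i\OO/z_i$, so
this section is $[dz_1/z_1]\cdots[dz_m/z_m]$. Multiplication by it is a map of
sheaves
$$\Omega^p_{Z\times Z}\longrightarrow\cH^m_\Delta(\Omega^{p+m}_{Z\times Z}).$$
This map kills the multiples of each $z_i$ and each $dz_i$, so it factors through
$\Delta_*\Omega^p_Z$. Consequently $\gamma\cdot\alpha$ depends only on
$\Delta^*\alpha$, for $\alpha\in\Hdg(Z\times Z)$. In particular
$\gamma\cdot(1\boxtimes b)=\gamma\cdot(b\boxtimes1)$, and the class in the lemma is
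$b\cdot(1\otimes\int_Z)\gamma$.

Finally, $(1\otimes\int_Z)\gamma$ is a function on $Z$. Its value at $x$ is the
integral of $\gamma|_{\{x\}\times Z}=[dx_1/x_1]\cdots[dx_m/x_m]$. This is the class
of the point $x$, so the value is $1$.
\end{proof}

\end{document}
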